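\documentclass[preprint,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PT}{\mathcal{PT}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Exact stable and unstable regions of dark solitons of nonlinear
Schr\"odinger equation with $\PT$-symmetric Scarf potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cubic nonlinear Schr\"odinger equation with a $\PT$-symmetric Scarf
potential has an exact dark soliton, whose stable regions were mapped
numerically by Ghosh, Das and Nath. We treat its linear stability
analytically. For weak gain and loss we obtain the complete stability
diagram, with no restriction on the real part of the potential: the soliton
is stable if and only if the potential has the Wadati form or the background
intensity reaches an explicit algebraic threshold. For every admissible
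gain-loss strength we prove instability in the whole band between these two
curves. For every nonzero strength we prove stability at large intensity,
also when the dip of the soliton is replaced by a hump. These results
correct the numerical diagram in three respects.
\end{abstract}
\maketitle

\section{Introduction}
A Schr\"odinger operator with a complex potential can have a real spectrum
when it commutes with the product of space reflection $\mathcal P$ and time
reversal $\mathcal T$ \cite{bender}. In optics such a potential describes an
even refractive index together with an odd gain-loss profile. The standard
solvable example is the Scarf II potential, for which the cubic nonlinear
Schr\"odinger equation (NLSE) has solitons in closed form \cite{musslimani}.
The stability of its bright solitons has been discussed by many authors, see
for example \cite{musslimani,yan,chernyavsky}.

Much less is known about dark solitons (DS). Their continuous spectrum fills
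the imaginary axis, and gain and loss destroy the Hamiltonian structure on
which eigenvalue counts are based. The closest rigorous result known to us
is due to Pelinovsky and Kevrekidis \cite{pk}. Under nondegeneracy
assumptions, they showed that a black soliton in a \emph{small real}
decaying potential is unstable, with a real eigenvalue at a maximum of the
effective potential and a complex pair at a minimum. For $\PT$-symmetric
potentials, symmetry breaking of a DS and its collision with the ground
state were found numerically and by perturbation theory
\cite{achilleos,xu}. Solutions on a nonzero background in Wadati potentials
\cite{wadati} were constructed in \cite{bzk,csh}.

Ghosh, Das and Nath \cite{gdn} considered an exact solution on a nonzero
background in the Scarf potential, which has either a dip or a hump. From
computations on a finite interval they reported that the DS is stable in a
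disconnected part of the $\PT$ unbroken region for defocusing nonlinearity,
that it is stable in a thin region for focusing nonlinearity, and that the
hump is always unstable. In this paper we study the same solution on the
whole line. We find the exact stable set for weak gain and loss, and we find
stable and unstable regions when gain and loss are not weak. All three
reported conclusions have to be modified.

The paper is organized as follows. In Sec.~\ref{s2} we reduce the problem to
two parameters and state the stability conditions. In Sec.~\ref{s3} we
introduce the Evans function, obtain the unstable regions and treat the
Wadati curve. In Sec.~\ref{s4} we obtain the stable regions and their
boundary. Sec.~\ref{s5} contains the conclusions.

\section{Methodology}\label{s2}
We write $s=\sech x$, $\tau=\tanh x$ and $\vartheta=\arctan(\sinh x)$. The
model of \cite{gdn} is
\begin{gather}
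\ii\Psi_t=-\Psi_{xx}+(V+\ii W)\Psi+g|\Psi|^2\Psi,\label{nls}\\
V=v_0-v_0(2+\beta^2)s^2,\qquad W=3w_0\beta s\tau .\nonumber
\end{gather}

\subsection{Solution}
Let us define
\begin{equation}
b=2w_0\beta,\qquad
m=\frac{v_0(2+\beta^2)-w_0^2\beta^2-2}{4w_0^2\beta^2-1}.
\end{equation}
For $m/g>0$ the second solution of \cite{gdn} is, up to a constant phase,
\begin{equation}\label{sol}
\Psi=\sqrt{m/g}\,\psi(x)e^{-\ii(v_0+m)t},\qquad
\psi=\phi\,e^{-\ii b\vartheta/2},\qquad \phi=\tau+\ii bs .
\end{equation}
Thus $m$ is $g$ times the background intensity, and $b$ measures gain and
loss. The profile satisfies
\begin{equation}\label{prof}
\psi''=(U+\ii W)\psi,\qquad U=-(2+b^2/4)s^2,\qquad W=\tfrac32bs\tau .
\end{equation}
Its density and current are
\begin{equation}
\rho=|\psi|^2=\tau^2+b^2s^2,\qquad
j=\im(\bar\psi\psi')=-\tfrac12bs(2+\rho).
\end{equation}
The solution is a DS for $|b|<1$ and a hump for $|b|>1$.

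\subsection{Stability conditions}
We call (\ref{sol}) \emph{stable} if the linearized operator on
$L^2(\mathbb R)$ has no spectrum in $\re\lambda>0$, and \emph{unstable}
otherwise. For $m>0$ put $\nu=\sqrt{2m}$. For $0<|b|<1$ let $\nu_c$ be the
positive root of $b^2(\nu^2-\nu+1)=\nu+1$, and let
\begin{equation}\label{mc}
m_c(b)=\frac{\nu_c^2}{2}
=\frac{\bigl(1+b^2+\sqrt{1+6b^2-3b^4}\,\bigr)^2}{8b^4},
\qquad m_c(0)=\infty .
\end{equation}
One has $m_c>2$ and $1<b^2\nu_c<2$.

\medskip\noindent\textbf{Theorem.} \emph{There are constants $b_0>0$ and
$M_1>0$ such that the solution (\ref{sol}) has the following properties.}
\begin{enumerate}
\item[(a)] \emph{For $|b|<b_0$ it is stable if and only if $m=2$ or
$m\ge m_c(b)$.}
\item[(b)] \emph{For $|b|<1$ and $2<m<m_c(b)$ it is unstable, with a
positive eigenvalue.}
\item[(c)] \emph{For $0<|b|<1$ it is stable if $m\ge M_1/b^4$. For each
$|b|>1$ it is stable for all sufficiently large $m$.}
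\item[(d)] \emph{For $m<0$, that is for $g<0$, it is unstable.}
\end{enumerate}

The condition $m=2$ means $v_0(2+\beta^2)=9w_0^2\beta^2$. The potential then
has the Wadati form $v_0-w^2-\ii w'$ with $w=3w_0\beta s$.

\subsection{Example}
Take $g=\beta=1$ as in \cite{gdn}. For small $|w_0|$ the DS is stable
exactly on the parabola $v_0=3w_0^2$ and in the two regions
\begin{equation}
v_0\le\tfrac13\left[2+w_0^2-(1-4w_0^2)\,m_c(2w_0)\right],\qquad w_0\ne0 .
\end{equation}
The right side behaves like $-1/(96w_0^4)$. These regions therefore lie in
the $\PT$ broken domain of \cite{gdn}, where no stable DS was found. The
points $(w_0,v_0)=(0,0.25)$ and $(0,0.65)$ lie on the curves $C_{13}$ and
$C_{14}$ reported there as stable. They have $m=1.25$ and $m=0.05$, and both
are unstable.

\section{Linear stability analysis}\label{s3}
Replace $\psi$ by $\psi+u$ in (\ref{sol}), with
$u=e^{-\ii b\vartheta/2}(P+\ii Q)$. The first variations of the density and
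the current are
\begin{equation}
n=2\re(\bar\psi u)=2(\tau P+bsQ),\qquad J=\im(\bar\psi u'+\bar u\psi'),
\end{equation}
and the linearized equation is
\begin{equation}\label{lin}
\ii u_t=-u''+(U+\ii W)u+m\psi n .
\end{equation}
With $L=-\partial_x^2-2s^2$ and $D=\partial_x+\tau$, the eigenvalue problem
$\lambda Y=\mathcal LY$ for $Y=(P,Q)$ is
\begin{equation}\label{eig}
\lambda P=LQ+bs(DP+mn),\qquad \lambda Q=-LP+bsDQ-m\tau n .
\end{equation}
Real-linear expressions such as $n$ and $J$ are extended complex-linearly to
complex $Y$. The reflection $x\to-x$ changes $b$ into $-b$. For $b=0$ the
system reads $\lambda P=LQ$, $\lambda Q=-L_+P$, where $L_+=L+2m\tau^2$.

The essential spectrum is given by $\lambda^2=-k^2(k^2+2m)$,
$k\in\mathbb R$. For $m<0$ it contains $(0,|m|]$, which proves (d). For
$m>0$ it is the imaginary axis, and any spectrum in $\re\lambda>0$ consists
of eigenvalues with exponentially decaying eigenfunctions.

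\subsection{Analytical method}
At infinity Eq.~(\ref{eig}) becomes $Y''=AY=K^2Y$, where
\begin{equation}
A=\begin{pmatrix}2m&\lambda\\-\lambda&0\end{pmatrix},\qquad
K=\frac{A+\lambda I}{\sqrt{2m+2\lambda}} .
\end{equation}
The eigenvalues of $K$ satisfy $\kappa_1\kappa_2=\lambda$ and
$\kappa_1+\kappa_2=\sqrt{2m+2\lambda}$. They have positive real parts when
$\re\lambda>0$.

We use the conjugation lemma \cite{gz,mz}. Suppose that the coefficients of
a first-order system depend analytically on parameters and converge
exponentially on a half-line. The lemma states that, locally in the
parameters, an analytic change of variables $I+O(e^{-\delta|x|})$ reduces
the system to its limit. Let $Y_\pm$ be the resulting matrix solutions that
correspond to $e^{\mp Kx}$ at $\pm\infty$. The Evans function is
\begin{equation}
E(\lambda)=\frac1{4\lambda}
\det\begin{pmatrix}Y_+&Y_-\\Y_+'&Y_-'\end{pmatrix}.
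\end{equation}
It is analytic in $(\lambda,m,b)$ near each point with $m\ge0$,
$\re\lambda\ge0$, $\lambda\ne0$, and it is real for $\lambda>0$. It vanishes
exactly when a nonzero solution lies in the column spans of both $Y_+$ and
$Y_-$. We call such a solution \emph{outgoing}. For $\re\lambda>0$ it is an
eigenfunction.

We have $E\to1$ as $|\lambda|\to\infty$ in $\re\lambda\ge0$, uniformly for
bounded $m$ and $b$. Indeed, the variables that diagonalize $A$ are
$P\pm\ii Q$ up to $O(|\lambda|^{-1})$. The factors
$e^{\mp\ii b\vartheta/2}$ remove the diagonal first-order terms and cancel
in the determinant. In the variables $(Y,|\lambda|^{-1/2}Y')$ the remaining
perturbation has $L^1$ norm $O(|\lambda|^{-1/2})$.

For $m>0$ and small $\lambda$ we have $\kappa_1\approx\nu$ and
$\kappa_2\approx\lambda/\nu$. The two column spans then have analytic bases
\begin{equation}\label{fh}
f_\pm\sim(1,-\kappa_2/\kappa_1)\,e^{\mp\kappa_1x},\qquad
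h_\pm\sim\pm(-\kappa_2/\kappa_1,1)\,e^{\mp\kappa_2x},
\end{equation}
which we take real for real parameters. After adding multiples of $f_\pm$ to
$h_\pm$, both $h_\pm$ reduce at $\lambda=0$ to the phase mode
$Y_0=(-bs,\tau)$. Hence $E$ is analytic at $\lambda=0$ as well.

\subsection{Real instability of DS}\label{s3b}
Let $|b|<1$ and $m>0$. We first show that
\begin{equation}\label{E0}
E(0)\ne0\quad\text{if } m\ne2 \text{ and } m\ne m_c(b).
\end{equation}
Every solution of an equation of the form (\ref{prof}) satisfies
$j'=W\rho$ and $\rho'''=4U\rho'+2U'\rho+4Wj$. The variation of $U$ is $mn$,
so a solution of (\ref{eig}) with $\lambda=0$ satisfies
\begin{equation}\label{third}
J'=Wn,\qquad n'''-4Un'-2U'n-4m\rho'n-2m\rho n'-4WJ=0 .
\end{equation}
This system leads to two-term recurrences that involve the cubic
\begin{equation}
F(\sigma)=(\sigma+3)(\sigma^2-b^2)-\nu^2(1-b^2)\sigma .
\end{equation}
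Since $\sigma^2-b^2\ge(1-b^2)\sigma^2$ for $|\sigma|\ge1$, we have
$F(\sigma)>0$ for $\sigma\ge\nu+1$ and $F(\sigma)<0$ for
$\sigma\le-\nu-3$. Moreover
\begin{equation}
F(-\nu-1)=(\nu+2)\left[\nu+1-b^2(\nu^2-\nu+1)\right],
\end{equation}
which vanishes only at $m=m_c$.

\emph{Solutions of polynomial growth.} Multiply the second equation in
(\ref{third}) by $s^\gamma$, $\gamma>0$, and integrate by parts. For the
moments $I_\gamma=\int n\tau s^\gamma dx$ this gives
\begin{equation}
\gamma(\gamma^2-\nu^2)I_\gamma
=\frac{\gamma-2}{\gamma+1}F(\gamma+1)I_{\gamma+2}.
\end{equation}
If $m\ne2$, the choices $\gamma=\nu,\nu+2,\dots$ give $I_{\nu+2k}=0$ for all
$k\ge1$. By the Weierstrass theorem the odd part of $n$ vanishes. So $n$ is
even for every solution of polynomial growth.

\emph{The decaying solution.} Up to a factor, (\ref{third}) has one solution
that decays at $+\infty$, and it belongs to $f_+$. Substitution shows that
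for $x>0$ it is
\begin{gather}
n=\sum_\mu d_\mu s^\mu,\qquad
J=-\frac{3b}2\sum_\mu\frac{d_\mu s^{\mu+1}}{\mu+1},
\qquad\mu=\nu,\nu+2,\dots,\\
(\mu+2)\left[(\mu+2)^2-\nu^2\right]d_{\mu+2}
=-\frac{\mu+4}{\mu+1}F(-\mu-1)\,d_\mu .\nonumber
\end{gather}
For $m=m_c$ the series has a single term, and we obtain the exact zero mode
\begin{equation}\label{fold}
n_*=s^{\nu_c},\qquad J_*=-\frac{3b}{2(\nu_c+1)}s^{\nu_c+1}.
\end{equation}
For $m\ne m_c$ all $d_\mu$ with $\mu\ge\nu+2$ have the same sign, and
$d_{\mu+2}/d_\mu\to1$. By Pringsheim's theorem $s^{-\nu}n$ is then singular
at $s^2=1$ as a function of $s^2$. An even analytic function of $x$ would be
regular there. Hence the density of $f_+$ is not even.

Now let $m\ne2,m_c$ and suppose that $E(0)=0$. The functions
$k_\pm=\partial_\lambda h_\pm|_{\lambda=0}$ satisfy $\mathcal Lk_\pm=Y_0$,
and $E(0)$ is a nonzero multiple of the Wronskian of $f_+$, $f_-$, $Y_0$ and
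$k_+-k_-$. These four solutions are therefore dependent. The first three are
independent, since otherwise $f_+$ would be bounded and would have an even
density. Hence there is a solution of $\mathcal Lk=Y_0$ that, for each sign,
equals $k_\pm$ modulo $f_\pm$ and $Y_0$. By (\ref{fh}) it grows at most
linearly, and its current tends to $\mp1/\nu$ at $\pm\infty$.

The $\PT$ map $\mathcal S(P,Q)(x)=(-P(-x),Q(-x))$ anticommutes with
$\mathcal L$. It sends $Y_0$ to $-Y_0$ and $(n,J)(x)$ to $(n,J)(-x)$. So
$k-\mathcal Sk$ solves (\ref{eig}) with $\lambda=0$, and its $n$ and $J$ are
odd. Its $n$ is also even, so $n=0$. Then $J$ is constant and odd, so $J=0$.
This contradicts $J(+\infty)=-2/\nu$ and proves (\ref{E0}).

The band $2<m<m_c(b)$ is connected, so $E(0)$ has one sign in it. We find
this sign at $b=0$. There the $Q$-components of $k_\pm$ are
$\mp(x\tau-1)/\nu$ modulo $\tau$. The Wronskian of $\tau$ and $x\tau-1$
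equals one, and expansion of the determinant gives
\begin{equation}
E(0)=-\frac{P_+P_-'-P_+'P_-}{2\nu},\qquad
L_+P_\pm=0,\quad P_\pm\sim e^{\mp\nu x}.
\end{equation}
For $m=2$ the operator $L_+$ has the positive zero mode $s^2$. For $m>2$ it
is therefore strictly positive, and the numerator is positive. Thus
$E(0)<0$ in the whole band. Since $E(+\infty)=1$, there is a positive
eigenvalue, by the sign argument familiar from \cite{pw}. This proves (b).

\subsection{DS near the Wadati curve}\label{s3c}
For $(m,b)=(2,0)$ the potential is constant, and the DS is the black soliton
of the integrable NLSE, whose Evans function was studied in \cite{kr}. For
each root of $\kappa^4-4\kappa^2+\lambda^2=0$, Eq.~(\ref{eig}) has the
solution $Q=e^{-\kappa x}(\tau+\kappa/2)$, $P=LQ/\lambda$. Hence
\begin{equation}\label{Eint}
E(\lambda)=\prod_{i=1}^2\frac{\kappa_i-2}{\kappa_i+2}
=\left(\frac{\sqrt{4+2\lambda}-2}{\sqrt{4+2\lambda}+2}\right)^2 .
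\end{equation}
The only zero in $\re\lambda\ge0$ is a double zero at the origin. For
$(m,b)$ near $(2,0)$ there are consequently two zeros near the origin and no
others in $\re\lambda\ge0$.

To locate them we use two identities, obtained from (\ref{eig}) by
integration by parts:
\begin{align}
\lambda\int s^2Q\,dx&=(2-m)\int\tau s^2n\,dx,\label{id1}\\
\lambda\int(P+2bs\tau Q)\,dx&=-2(1-b^2)\int s^2Q\,dx
+(m-2)b\int s(1-2\tau^2)n\,dx .\label{id2}
\end{align}
For $m=2$ the first one is a linearized form of the conservation law for
Wadati potentials \cite{nixon}. Both hold for outgoing solutions with small
$\lambda\ne0$, if the slow tails of $P$ are integrated by the rule
$\int_R^\infty e^{-\kappa_2x}dx=e^{-\kappa_2R}/\kappa_2$. Indeed, by
(\ref{fh}) these tails cancel the boundary terms $Q'(\pm R)$. It follows
that
\begin{gather}
\lambda^2X=(m-2)Z,\label{XZ}\\
X=\int(P+2bs\tau Q)\,dx,\qquad
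Z=\int\left[2(1-b^2)\tau s^2+\lambda bs(1-2\tau^2)\right]n\,dx .\nonumber
\end{gather}

We next extend $X$ and $Z$ to analytic functions of $(\lambda,m,b)$. Let $T$
be the matrix of Cauchy data at $x=0$ of $f_+$, $-f_-$, $h_++h_-$ and
$(h_+-h_-)/\lambda$. It is analytic, and $\det T$ is a nonvanishing multiple
of $E$. At $(0,2,0)$ we have $f_\pm=(s^2/4,0)$, while the fourth solution is
unbounded. So $T$ has rank three there, with kernel spanned by $(1,1,0,0)$.
Let $z$ be a column of the adjugate of $T$ that does not vanish at this
point, and define
\begin{equation}
Y=\begin{cases}
z_1f_++(z_4/\lambda+z_3)h_+,&x>0,\\
z_2f_-+(z_4/\lambda-z_3)h_-,&x<0.
\end{cases}
\end{equation}
The jump of $(Y,Y')$ at $x=0$ is $Tz=O(E)$. Thus $Y$ is an outgoing solution
at every small zero $\lambda\ne0$ of $E$. Its slow tails contribute
$-2z_3/\kappa_1$ to $X$. Its pole $z_4Y_0/\lambda$ contributes nothing to
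$X$ or $Z$, because $Y_0$ has $n=0$ and $\int s(2\tau^2-1)dx=0$. Hence $X$
and $Z$ are analytic, and they are real for real arguments.

Set $(m,b)=(2,0)$. Only the even part of $Y$ then enters $X$ and $Z$. By
(\ref{Eint}) its jump is $O(\lambda^2)$. After normalization it equals
$(s^2,0)+\lambda(P_1,Q_1)+O(\lambda^2)$, where $L_+P_1=0$ and $LQ_1=s^2$ on
the whole line. Both functions are bounded, since $z_3=O(\lambda)$. So
$Q_1=-1/2$, and $P_1$ is a multiple of $s^2$ that can be absorbed in the
normalization. Up to terms $O(\lambda^2)$ we get $z_3=-\lambda/2$,
$X=2+\lambda/2$ and $Z=16/15$.

Every small nonzero root of $E$ therefore satisfies
\begin{equation}\label{disp}
\lambda^2=(m-2)\,\Omega(\lambda,m,b),\qquad
\Omega(\lambda,2,0)=\tfrac8{15}-\tfrac2{15}\lambda+O(\lambda^2),
\end{equation}
where $\Omega=Z/X$. For $m=2$ there is no such root, so the DS is stable for
$m=2$ and small $|b|$. For $m<2$ the two roots are nonzero by (\ref{E0}) and
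nonreal by (\ref{disp}). Dividing the imaginary part of (\ref{disp}) by
$2\im\lambda$, we obtain
\begin{equation}\label{near2}
\re\lambda=(2-m)\left[\tfrac1{15}+o(1)\right]>0,\qquad(m,b)\to(2^-,0).
\end{equation}
For $b=0$ this is the instability found in \cite{pk}.

\subsection{Instability of DS for $0<m<2$}
\emph{Small $m$.} Put $\lambda=-\ii\omega$, $a=P+\ii Q$ and $c=P-\ii Q$.
Then $n=\bar\phi a+\phi c$ and
\begin{equation}
\omega a=(L+\ii bsD)a+m\phi n,\qquad
-\omega c=(L-\ii bsD)c+m\bar\phi n .
\end{equation}
For $m=0$ and every $b$, the pair $(a,c)=(0,s)$ is a solution with
$\omega=1$. For $m=b=0$ we have $E=\prod_i(\kappa_i-1)/(\kappa_i+1)$ with
$\kappa_i^2=\pm\omega$, so this zero is simple. It continues to an analytic
zero $\omega(m,b)$ with $\omega(0,b)=1$, and the outgoing solution is
analytic too. Multiplying the second equation by $se^{\ii b\vartheta}$ and
integrating, we find
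\begin{equation}\label{pair}
(1-\omega)\int se^{\ii b\vartheta}c\,dx
=m\int se^{\ii b\vartheta}\bar\phi n\,dx .
\end{equation}
Hence $\partial_m\omega(0,b)=-\int\rho s^2e^{\ii b\vartheta}dx\big/\!
\int s^2e^{\ii b\vartheta}dx$, which is real by parity.

For the second order take $b=0$ and normalize by $\int sc\,dx=2$. Then
$c=s+mc_1+O(m^2)$, where $c_1$ decays and is real. Also $a=ma_1+O(m^2)$,
where $a_1$ is the outgoing solution of $(L-1)a_1=-s\tau^2$. The outgoing
Green function of $L-1$ is $\frac\ii4\chi(x_>)\bar\chi(x_<)$, where
$\chi=(\tau-\ii)e^{\ii x}$, and
\begin{equation}
\int s\tau^2\chi\,dx=2\int s^3\tau e^{\ii x}dx
=\frac{2\pi\ii}{3\cosh(\pi/2)} .
\end{equation}
By (\ref{pair}) the coefficient of $m^2$ in $\im\omega$ is
$-\frac12\im\int s\tau^2a_1dx=\frac18|\int s\tau^2\chi\,dx|^2$. Therefore
\begin{equation}\label{near0}
\re\lambda=\im\omega
=m^2\left[\frac{\pi^2}{18\cosh^2(\pi/2)}+O(m+|b|)\right]>0 .
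\end{equation}

\emph{Intermediate $m$.} Let $b=0$ and $0<m<2$. We show that $E$ has no zero
$\lambda=\ii\omega$ with real $\omega\ne0$. At such a zero
$\kappa=\kappa_1>0$, and $\kappa_2$ is imaginary. After $Q$ is replaced by
$\ii Q$, the outgoing solution satisfies
\begin{equation}\label{real}
LQ=\omega P,\qquad L_+P=\omega Q .
\end{equation}
The flux $\im(\bar PP'+\bar QQ')$ is constant. The tails
$e^{-\kappa_2|x|}$ at the two ends carry fluxes of opposite signs, so both
tails vanish. The solution decaying at $+\infty$ is unique up to a factor,
and hence $Y$ is even or odd.

We can thus write $Y=s^\kappa\tau^\epsilon\Pi(s^2)$ with
$\epsilon\in\{0,1\}$. The function $\Pi$ is analytic at $0$ by the Frobenius
expansion, and at $1$ by parity. In the variable $s^2$ the system has no
other finite singular point, and infinity is a regular singular point. So
$\Pi$ is a polynomial.

Give $s^\mu\tau^\epsilon$ the degree $d=\mu+\epsilon>0$. The operators $L$
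and $L_+$ raise the degree by two, and they multiply the leading coefficient
by $d(d+1)-2$ and $d(d+1)-2-2m$ respectively. If $\deg Q\ne1$, the first
equation in (\ref{real}) gives $\deg P=\deg Q+2>2$. Since $m<2$, the second
then gives $\deg Q=\deg P+2$, which is impossible. If $\deg Q=1$, then $Q$
and $P$ are multiples of $s$. This is impossible too, because
$L_+s=(2m\tau^2-1)s$.

Together with (\ref{E0}), this shows that $E$ has no zero on the imaginary
axis. The number of zeros in $\re\lambda>0$ is therefore constant for $b=0$,
$0<m<2$, and it is positive by (\ref{near2}). Now choose $\varepsilon>0$ so
that (\ref{near0}) and (\ref{near2}) apply for small $|b|$ on
$(0,\varepsilon)$ and $(2-\varepsilon,2)$. Instability is an open condition,
and $[\varepsilon,2-\varepsilon]$ is compact. Hence there is $b_0>0$ such
that the DS is unstable for all $0<m<2$ and $|b|<b_0$.

\section{Stable regions}\label{s4}
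Gain and loss change the energy of a perturbation. We control this change by
a virial functional in hydrodynamic variables, of the type used for the
Gross--Pitaevskii equation in \cite{bgs}.

By reflection we may take $b>0$. We rescale by
\begin{equation}
y=x/b,\qquad\Lambda=b^2\lambda,\qquad M=mb^4,\qquad r=\rho/b^2 .
\end{equation}
In this section $\psi,u,j,J,n,W$ stand for
$\psi/b,\,u/b,\,j/b,\,J/b,\,n/b^2,\,b^2W$. Primes and integrals refer to $y$
and dots to $t/b^2$, while $s,\tau,\vartheta$ are evaluated at $by$. Write
$u=\psi\,(n/2r+\ii\theta)$ and $v=\theta'$, so that $J=rv+jn/r$. Then
Eq.~(\ref{lin}) becomes
\begin{gather}
\dot n=-2J'+2Wn,\qquad\dot\theta=-B,\qquad
B=\mathcal An+\frac{2jJ}{r^2},\label{hyd}\\
\mathcal An=-\Bigl(\frac{n'}{2r}\Bigr)'+(M+\mathcal V)n,\qquad
\mathcal V=\frac{(r'/r)'}{2r}-\frac{2j^2}{r^3}.\nonumber
\end{gather}
For a weight $\Gamma$ put $G=\Gamma r$, and define
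\begin{equation}
\mathcal H=\int\Bigl(\frac{J^2}r+\frac12n\mathcal An\Bigr),\qquad
\mathcal I=\int Gnv .
\end{equation}
The gradient of $\mathcal H$ with respect to $(n,v)$ is $(B,2J)$. Using
$j'=Wr$ and integrating by parts, we obtain
\begin{align}
\dot{\mathcal H}&=2\int WnB,\label{Hdot}\\
\dot{\mathcal I}&=\int\Bigl[\Gamma'J^2
+\Bigl(\frac{G'}r-\frac{\Gamma'}4\Bigr)n'^2+\frac M2G'n^2
+\mathcal R\Bigr],\label{Idot}\\
\mathcal R&=\frac{4\Gamma jr'}{r^2}nJ+\frac{G''}{2r}nn'
+\Bigl(\frac{G'\mathcal V-G\mathcal V'}2-\frac{2\Gamma Wj}r\Bigr)n^2 .
\nonumber
\end{align}
For complex functions we use the Hermitian extensions of all quadratic
forms. On an eigenfunction the time derivative of a form is then
$2\re\Lambda$ times the form.

\subsection{Stability at large intensity}
Let $0<b<1$ and $M\ge1/2$, and take $\Gamma=\vartheta/b$, so that
$\Gamma'=s$. We denote by $C$ positive constants independent of $b$ and $M$.
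The explicit formulas $r=s^2+\tau^2/b^2$, $j=-s(1+b^2r/2)$ and
$W=\frac32b^3s\tau$ give
\begin{gather*}
1\le r\le b^{-2},\qquad\Gamma r'\ge0,\qquad|\Gamma|\le C\sqrt r,\qquad
|r^{(k)}|\le Csr^{1-k/2}\quad(k=1,2,3),\\
|j|+\sqrt r\,|j'|\le Cs,\qquad|W|/\sqrt r+|W'|\le Cb^4s,\\
sr\le G'\le Csr,\qquad|G''|\le Cs\sqrt r,\qquad
|\mathcal V|+\sqrt r\,|\mathcal V'|\le Cs/r^2 .
\end{gather*}
In particular
$|\mathcal R|\le Cs\,[\,|n|(|J|+|n'|)/\sqrt r+|n|^2/r\,]$. Introduce
\begin{gather*}
N^2=\int s\left(|J|^2+|n'|^2+Mr|n|^2\right),\qquad
\mathcal K=\int\frac{s|n|^2}r,\\
\mathcal H_0=\int\Bigl(\frac{|J|^2+|n'|^2}r+M|n|^2\Bigr).
\end{gather*}
By the Cauchy--Schwarz inequality, the right sides of (\ref{Hdot}) and
(\ref{Idot}) and the form $\mathcal I$ satisfy
\begin{equation}\label{est}
|\dot{\mathcal H}|\le Cb^4N^2,\qquad
\dot{\mathcal I}\ge\tfrac12N^2-C\mathcal K,\qquad
|\mathcal I|\le Cb^{-2}M^{-1/2}\mathcal H_0 .
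\end{equation}

For large $M$ we have $\mathcal H\ge\mathcal H_0/8$, and always
$\mathcal K\le N^2/M$. For an eigenfunction with $\re\Lambda>0$ the first
estimate gives $\re\Lambda\,\mathcal H_0\le Cb^4N^2$. The other two then
give
\begin{equation}
\left(\tfrac12-C/M\right)N^2\le2\re\Lambda\,\mathcal I
\le Cb^2M^{-1/2}N^2 .
\end{equation}
If $M\ge M_1$ with $M_1$ large, this forces $N=0$. The eigenfunction is then
a multiple of $Y_0$, which is not in $L^2$. So the DS is stable.

For fixed $b>1$ we have $\vartheta r'\le0$, and we take
$\Gamma=\vartheta/(br^2)$. Each of $\Gamma'$, $G'$ and $G'/r-\Gamma'/4$ is
then bounded below by a positive multiple of $s$. The coefficients in
$\mathcal R$ are $O(s)$. Thus (\ref{est}) holds with all constants,
including $\frac12$, replaced by constants that depend on $b$, and the same
argument applies. This proves (c).

\subsection{The exact boundary}
It remains to prove stability for small $b$ and $M_c\le M\le M_1$, where
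$M_c=m_cb^4>1/2$. Suppose that this fails. Then there is a sequence $b\to0$,
with $M$ in this range, along which an eigenvalue has $\re\Lambda>0$. We
pass to subsequences freely, and $C$ may now depend on $M_1$.

\emph{Removal of the zero mode.} In the new units the mode (\ref{fold}) is
$n_*=s^{\nu_c}$, with $|J_*|\le Cb^4n_*$ and $|v_*|\le Cn_*$. It has
$B_*=(M-M_c)n_*$. Since $1<b^2\nu_c<2$ and $b^2\nu_c\to1$, we have
$n_*\le\sech y\le s$, $|n_*'|\le2|y|n_*$ and $n_*\to e^{-y^2/2}$.

Write the eigenfunction as $\alpha(n_*,v_*)+(n,v)$ with $\int nn_*=0$. From
now on $J$, $B$ and all forms refer to the remainder $(n,v)$. With
$\xi=\Lambda\alpha$ and $\zeta=(M-M_c)\alpha$, it satisfies
\begin{equation}\label{rem}
\Lambda n=-2J'+2Wn-\xi n_*,\qquad\Lambda v=-B'-\zeta n_*'-\xi v_* .
\end{equation}
The first equation gives
\begin{equation}\label{xi}
\xi\int n_*^2=2\int n_*'J+O(b^4N),
\end{equation}
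so $|\xi|\le CN$. In particular $N\ne0$, and we normalize $N=1$. Then also
$|\zeta|\le C$. For $|\Lambda|\ge1$ this follows from $|\alpha|\le|\xi|$.
For $|\Lambda|\le1$ it follows by testing the second equation against a
fixed smooth function of compact support that is not orthogonal to
$ye^{-y^2/2}$.

\emph{Positivity of the energy.} As $b\to0$ we have $r\to1+y^2$ and
$j\to-1$ locally. Let $\mathcal A_0$ be the limit of $\mathcal A$. For
$M=1/2$ it annihilates $e^{-y^2/2}$, and hence
\begin{equation}\label{gs}
\int\bar f\mathcal A_0f\ge\int\Bigl[\frac{e^{-y^2}}{2(1+y^2)}
\bigl|(e^{y^2/2}f)'\bigr|^2+\bigl(M-\tfrac12\bigr)|f|^2\Bigr].
\end{equation}
We claim that $\int\bar f\mathcal Af\ge C^{-1}\int|f|^2$ for $f\perp n_*$
and small $b$. Otherwise there is a sequence with $\int|f|^2=1$ and
$\limsup\int\bar f\mathcal Af\le0$. It converges weakly in
$H^1_{\rm loc}$. Since $|\mathcal V|\le C/r^2$, the integral
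$\int\mathcal V|f|^2$ passes to the limit, where it is at most $-1/2$. So
the limit is nonzero, is orthogonal to $e^{-y^2/2}$ and has
$\int\bar f\mathcal A_0f\le0$. This contradicts (\ref{gs}). As $\mathcal V$
is bounded, the claim gives $\mathcal H\ge\mathcal H_0/C$.

\emph{Estimates for the remainder.} For (\ref{rem}) the energy identity is
\begin{equation}\label{en2}
2\re\Lambda\,\mathcal H=\re\int\left[2Wn\bar B
-\xi(\bar Bn_*+2\bar Jv_*)-2\zeta\bar Jn_*'\right].
\end{equation}
The first term is $O(b^4)$ by (\ref{est}). The second is $O(b^4)$ too,
because the symmetry of $\mathcal H$ and $n\perp n_*$ give
\[
\int(Bn_*+2Jv_*)=\int(B_*n+2J_*v)=2\int J_*v .
\]
By (\ref{xi}) the third term equals
\[
-(M-M_c)|\alpha|^2\re\Lambda\int n_*^2+O(b^4).
\]
Its main part is nonpositive precisely because $M\ge M_c$. We conclude that
$\re\Lambda\,\mathcal H_0\le Cb^4$. Since $1=N^2\le b^{-2}\mathcal H_0$,
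this gives $\re\Lambda\le Cb^2$. By (\ref{est}) it also gives
$\re\Lambda\,|\mathcal I|\le Cb^2$.

In the virial identity the source terms of (\ref{rem}) add
$-\re\int G\,[\xi n_*\bar v+(\zeta n_*'+\xi v_*)\bar n]$, which is
$O(|\xi|+\mathcal K^{1/2})$. Hence for small $b$
\begin{equation}\label{nontriv}
1\le C\left(\mathcal K+|\xi|^2\right).
\end{equation}

\emph{Passage to the limit.} We may assume that $M$, $\xi$ and $\zeta$
converge, that $n$ converges weakly in $H^1_{\rm loc}$, and that $J$
converges weakly in $L^2_{\rm loc}$. We keep the same letters for the
limits. They satisfy $J,n',\sqrt r\,n\in L^2$ and $n\perp n_*$. The part of
$\mathcal K$ from $|y|>R$ is at most $2/r(R)^2$. So (\ref{nontriv}) passes
to the limit, and
\begin{equation}\label{nz}
(n,\xi)\ne(0,0).
\end{equation}
There are three cases.

(1) $|\Lambda|\to\infty$. The right sides of (\ref{rem}) are bounded as
distributions. So in the limit $n=v=J=0$, and $\xi=0$ by (\ref{xi}). This
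contradicts (\ref{nz}).

(2) $\Lambda\to0$. Then $2J'=-\xi n_*$ with $J\in L^2$, which forces $\xi=0$
and $J=0$. The second equation in (\ref{rem}) now says that
$\mathcal A_0n+\zeta n_*$ is constant. It belongs to $H^{-1}(\mathbb R)$, so
it is zero. Pairing with $\bar n$ and using (\ref{gs}), we get $n=0$. This
contradicts (\ref{nz}).

(3) $\Lambda$ has a finite nonzero limit. The limit is imaginary, and
$\alpha$ converges. We add the component $\alpha(n_*,v_*)$ back and again
call the total density $n$. It is nonzero by (\ref{nz}) and orthogonality.
With $\theta=-B/\Lambda$ and the limiting profile $\psi=y+\ii$, we recover
tempered distributions $P=yn/2r-\theta$ and $Q=n/2r+y\theta$. They satisfy
\[
\Lambda P=-Q''+Mn,\qquad\Lambda Q=P''-Myn,\qquad n=2(yP+Q).
\]
Their Fourier transforms satisfy
\begin{equation}\label{four}
\Lambda\hat P=k^2\hat Q+M\hat n,\qquad
\Lambda\hat Q=-k^2\hat P-\ii M\hat n',\qquad
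\hat n=2\ii\hat P'+2\hat Q .
\end{equation}
Near $k=0$ we eliminate $\hat P$ and $\hat Q$. With $\Delta=\Lambda^2+k^4$
this gives
\begin{equation}
\Bigl(\frac{k^2\hat n'}{\Delta}\Bigr)'
+\Bigl[\Bigl(\frac{\ii\Lambda}\Delta\Bigr)'-\frac{k^2}\Delta
-\frac1{2M}\Bigr]\hat n=0 .
\end{equation}
The origin is a regular singular point, and its exponents solve
$\gamma(\gamma+1)=\Lambda^2/2M<0$. Both exponents have negative real parts,
so every nonzero solution on either side of $k=0$ is unbounded. But $\hat n$
is continuous, because $n,yn\in L^2$. Hence $\hat n$, $\hat P$ and $\hat Q$
vanish for small $k\ne0$. On each half-line $\pm k>0$, Eq.~(\ref{four}) is a
regular first-order system for $(\hat n,\hat P)$. Therefore $n=0$, which is
again a contradiction.

So the DS is stable for all $m\ge m_c(b)$ when $|b|$ is small. We decrease
$b_0$ if necessary. Together with Sec.~\ref{s3}, this proves (a) and
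completes the proof of the theorem.

\section{Conclusion}\label{s5}
We have analysed the linear stability of the exact solution (\ref{sol}) on
the whole line. The findings are as follows.
(i) For weak gain and loss the stable set of the DS is known exactly. It has
three connected components: the Wadati curve $m=2$ and the regions
$m\ge m_c(b)$ with $b>0$ and $b<0$.
(ii) For every $|b|<1$ the whole band $2<m<m_c(b)$ is unstable, and its
upper edge carries the exact zero mode (\ref{fold}).
(iii) For every $0<|b|<1$ the DS is stable once $m$ exceeds a fixed multiple
of $m_c(b)$.
(iv) The hump is stable at large intensity.
(v) For focusing nonlinearity the solution is never stable.

By (i), the disconnected stable regions of \cite{gdn} in $0<m<2$ are
unstable on the whole line when gain and loss are weak. A finite interval is
known to create windows of stability for dark solitons \cite{jk}. This,
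together with the small growth rate (\ref{near0}), may explain the
difference, but we have not proved that it does.

We have not computed the constants $b_0$ and $M_1$. For $b_0\le|b|<1$ the
ranges $0<m\le2$ and $m_c\le m<M_1/b^4$ remain open, as does the hump at
moderate intensity. Our results are spectral and do not address nonlinear
stability or the bright soliton on a zero background.

\end{document}
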